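# Universality of ptNFAs between coNP and PSPACE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masopust and Krötzsch proved that universality of ptNFAs is PSPACE-complete, and coNP-complete over a fixed alphabet. We determine the complexity between these two cases. For depth at most $d(n)$ and at most $k(n)$ letters, non-universality is complete for nondeterministic computation in polynomial space and time $\binom{d+k}{k}$, under a mild growth condition. We also reduce universality of arbitrary $n$-state NFAs to universality of ptNFAs with $4n+O(\sqrt n)$ states, which gives a tight unconditional space bound. Finally, the shortest word rejected by an $n$-state ptNFA has worst-case length $\Theta(2^{n/2})$.

## 1. Introduction

An NFA $(Q,\Sigma,\delta,I,F)$ may have several initial states. It is *partially ordered* if its only cycles are self-loops. It is an *rpoNFA* if, in addition, $q\in\delta(q,a)$ implies $\delta(q,a)=\{q\}$. A *ptNFA* is an rpoNFA that is

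- *complete*: every $\delta(q,a)$ is nonempty; and
- *confluent*: if $s\in\delta(q,a)$ and $t\in\delta(q,b)$, then $\delta(s,w)\cap\delta(t,w)\ne\emptyset$ for some $w\in\{a,b\}^*$.

The ptNFAs recognize exactly the piecewise testable languages. The *depth* of an automaton is the largest number of transitions on a simple path from an initial state. An automaton is *universal* if it accepts $\Sigma^*$.

### Previous results

Krötzsch, Masopust and Thomazo [3] proved that universality of rpoNFAs is PSPACE-complete, and coNP-complete over every fixed alphabet with at least two letters. Their upper bound rests on the fact that a non-universal complete rpoNFA of depth $d$ over $k$ letters rejects a word shorter than $\binom{d+k}{k}$.

Masopust and Krötzsch extended both hardness results to ptNFAs [5, Theorems 3.2 and 3.8]. Their reduction turns a machine with space $s$ into a ptNFA with $\Omega(s^2)$ states, $\Theta(s)$ letters and depth at least $s$. They also construct $n$-state ptNFAs whose shortest rejected word has length $2^{\Theta(\sqrt n)}$ [5, Lemma 3.5]. For general NFAs the worst case is $2^n-1$ (see [8]). To my knowledge these are the best previous results.

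### New results

Let $d,k:\mathbb N\to\mathbb N$ be nondecreasing and computable in time polynomial in $n$, with $2\le d(n),k(n)\le n$ for $n\ge2$. Let $\mathrm{Univ}[d,k]$ be the universality problem for ptNFAs of depth at most $d(n)$ over at most $k(n)$ letters, where $n$ is the number of states. Put

$$B(n)=\binom{d(n)+k(n)}{k(n)}.$$

We use the following growth condition.

**(G)** There is an integer $\kappa$ such that $B(n^\kappa)\ge n\,B(n)^2$ for all large $n$.

Condition (G) is automatic when only one parameter is restricted. Indeed, if one function is $n$ and the other is $j=j(n)$, then $B(n)\le n^{2j}$ and $B(n^6)\ge(n^6/j)^j\ge n^{5j}$.

Write $\mathrm{NTISP}(t,s)$ for the class of languages accepted nondeterministically in simultaneous time $O(t)$ and space $O(s)$.

**Theorem 1 (classification).** *Assume (G). Under polynomial-time many-one reductions, $\mathrm{Univ}[d,k]$ is complete for*

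$$\bigcup_{j\ge1}\mathrm{coNTISP}\big(B(n^j),\,n^j\big).$$

*The same holds for rpoNFAs. It also holds for inclusion and equivalence of two automata of either kind obeying these bounds, with $n$ their total number of states.*

In particular, exchanging depth and alphabet size does not change the complexity. Some instances follow, with values rounded and clipped to $[2,n]$, and with $j\ge1$.

| $d(n)$ | $k(n)$ | Universality is complete for |
|---|---|---|
| $n$ | constant | coNP (known [5]) |
| $n$ | $\log\log n$ | $\mathrm{coNTISP}(n^{O(\log\log n)},\mathrm{poly})$ |
| $n$ | $\log^j n$ | $\mathrm{coNTISP}(2^{O(\log^{j+1}n)},\mathrm{poly})$ |
| $\log^j n$ | $n$ | $\mathrm{coNTISP}(2^{O(\log^{j+1}n)},\mathrm{poly})$ |
| $\log^j n$ | $\log^j n$ | $\mathrm{coNTISP}(2^{O(\log^{j}n)},\mathrm{poly})$ |
| $n$ | $n$ | PSPACE (the main theorem of [5]) |

The next theorem strengthens the last row.

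**Theorem 2 (linear size).** *An $n$-state NFA over $\Sigma$ can be transformed in logarithmic space into a ptNFA with $4n+O(\sqrt n)$ states and $|\Sigma|+n+O(1)$ letters that is universal if and only if the NFA is.*

*Consequently, universality of $n$-state ptNFAs over at most $n$ letters is decidable in nondeterministic space $O(n)$, but not in nondeterministic space $o(n)$.*

**Theorem 3 (shortest rejected words).** *Let $\lambda(n)$ be the maximum length of a shortest rejected word, over all non-universal ptNFAs with at most $n$ states. Define $\lambda(n,k)$ likewise for at most $k$ letters. Then*

$$2^{\lfloor (n-1)/2\rfloor}-1\ \le\ \lambda(n)\ \le\ 2^{\lfloor (n-1)/2\rfloor}+2^{\lceil (n-1)/2\rceil}-2,$$

*and for $n>2k$,*

$$\left(\frac n{2k}\right)^k-1\ \le\ \lambda(n,k)\ \le\ \left(\frac{5n}k\right)^k.$$

### Method and credit

From [3, 5] we take the idea of a *clock*, an automaton that rejects exactly one long word. From [5] we take the idea of obtaining confluence by sending finished checks into non-accepting states of the clock. Our clock words generalize words of Karandikar and Schnoebelen [2]. In radix 2, our clock is related to the binary counters in [4, 6, 8].

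The case $d(n)=n$ of Theorem 1 could also be approached by changing the parameters in the reduction of [5]. That reduction, however, compares configurations along paths as long as a configuration, so it cannot give small depth. Its clock also has quadratic size.

We use two new ingredients. The first is a linear-size clock in which depth and letters can be traded for each other (Section 3). The second is a linear-size memory of small depth, addressed by the digits of the clock (Section 4).

## 2. Preliminaries

A state is *active* after a word $u$ if it lies in $\delta(I,u)$. A state $q$ *loops on* $a$ if $\delta(q,a)=\{q\}$.

Call an NFA *strict* if it is complete and partially ordered, has a state $\top$ that loops on every letter, and satisfies the following condition: whenever $q\ne\top$ and $q\in\delta(q,a)$, no other $a$-transition enters or leaves $q$. This condition is also used in [5].

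**Lemma 4.** *Every strict NFA is a ptNFA.*

*Proof.* Only confluence needs proof. Let $s\in\delta(q,a)$ and $t\in\delta(q,b)$. If $q$ loops on both letters, then $s=t$.

Otherwise, consider a state $p\neq\top$ reachable from $q$ over $\{a,b\}$. Either $p=q$, or $p$ is entered from another state by $a$ or $b$. In both cases $p$ does not loop on both letters, so reading $ab$ moves every run from $p$ strictly forward. Hence $(ab)^{|Q|}$ takes both $s$ and $t$ to $\top$. ∎

We use two published results.

**Fact A** (Masopust [4]). The language of a ptNFA of depth $d$ is $d$-piecewise testable. In particular, an $n$-state ptNFA, with any choice of initial and accepting states, cannot distinguish two words that have the same subsequences of length at most $n$.

**Fact B** (the construction of Meyer and Stockmeyer [7], with a fixed-length binary code). Fix a one-tape nondeterministic Turing machine. Given an input $x$ and a unary number $s>|x|$, one can construct in logarithmic space a binary NFA with $O(s)$ states whose rejected words are exactly the encodings of accepting computations on $x$ within $s$ cells. A computation of $t$ steps has an encoding of length $O(s(t+1))$.

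## 3. The clock

A *scheme* is a list of pairs $(\ell_i,m_i)$ of positive integers, indexed by *ranks* $i=0,\dots,R$. Rank $i$ has its own letters $a_{i,1},\dots,a_{i,\ell_i}$ and has *radix* $b_i=\ell_im_i+1$. Define

$$c_i=a_{i,1}^{m_i}\,a_{i,2}^{m_i}\cdots a_{i,\ell_i}^{m_i},$$

and write $c_i[j]$ for its $j$-th letter. Put $U_{-1}=\varepsilon$ and

$$U_i=U_{i-1}\,c_i[1]\,U_{i-1}\,c_i[2]\cdots c_i[b_i-1]\,U_{i-1}.$$

Then $|U_i|=b_0\cdots b_i-1$.

Cutting a word at all letters of rank greater than $i$, and discarding those letters, gives its *$i$-segments*. Segments may be empty. Every $i$-segment of $U_R$ equals $U_i$.

For $a=a_{i,u}$, define two sets of letters:

- $\mathrm{Pre}(a)$ consists of all letters of rank less than $i$ and all $a_{i,u'}$ with $u'<u$.
- $\mathrm{Post}(a)$ consists of all letters of rank less than $i$ and all $a_{i,u'}$ with $u'>u$.

The clock $\mathcal C$ has a state $\top$, and states $x(a,v)$ and $z(a,v)$ for every letter $a$ of rank $i$ and every $1\le v\le m_i$. The initial states are all the $x(a,1)$. The accepting states are $\top$ and all $x$-states. For $a$ of rank $i$, the transitions are as follows.

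**(C1)** The state $x(a,v)$ loops on $\mathrm{Pre}(a)$. On $a$ it goes to every $x(e,1)$ with $e$ of rank less than $i$. On $a$ it also goes to $x(a,v+1)$ if $v<m_i$, and to $z(a,m_i)$ if $v=m_i$.

**(C2)** The state $z(a,v)$ loops on $\mathrm{Post}(a)$. On $a$ it goes to $z(a,v+1)$ if $v<m_i$. On a letter $e$ of rank greater than $i$ it goes to $z(e,1)$.

Every state–letter pair that has no transition so far gets a transition to $\top$.

**Lemma 5.**

1. *$\mathcal C$ is strict and has $1+2\sum_i(b_i-1)$ states. A simple path contains at most $\sum_i m_i$ of the $x$-states and at most $\sum_i m_i$ of the $z$-states.*
2. *$\mathcal C$ rejects $U_R$ and no other word.*
3. *On input $U_R$, every $x(a,1)$ with $a$ of rank $0$ is active at the start of every $0$-segment.*
4. *If $U_R=uau'$ for a letter $a$, then $u'$ is not accepted from $z(a,1)$.*

*Proof.* **Structure.** List the $x$-states by decreasing rank and increasing $v$, then the $z$-states by increasing rank and increasing $v$, and then $\top$. Every transition other than a loop goes forward in this list. A non-loop transition between two $x$-states of equal rank, or between two $z$-states of equal rank, increases $v$. This gives the bounds on paths.

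Apart from loops, $x(a,v)$ is entered only by $a$ or by letters of higher rank, and $z(a,v)$ is entered only by $a$. None of these is a loop letter of the state entered. Loop letters label no other outgoing transition. This proves (1).

**$U_R$ is rejected.** At a position of $U_R$, and for a letter $a$ of rank $i$, let $\#a$ be the number of occurrences of $a$ read so far in the current $i$-segment. Call $x(a,v)$ *consistent* at this position if $\#a=v-1$. Call $z(a,v)$ consistent if $\#a\ge v$. The state $\top$ is never consistent.

We check that reading the next letter $e$ takes consistent states only to consistent states. A loop letter leaves $\#a$ unchanged, so loops preserve consistency.

- Suppose $x(a,v)$ is consistent. Another $a$ is still to come in the current $i$-segment, so $e\in\mathrm{Pre}(a)$ or $e=a$. If $e=a$, then $\#a$ becomes $v$, and a new $j$-segment starts for every $j<i$. All successors in (C1) are therefore consistent.
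- Suppose $z(a,v)$ is consistent. An $a$ has already occurred in the current $i$-segment, so $e\in\mathrm{Post}(a)$, or $e=a$, or $e$ has rank greater than $i$. If $e=a$, then $v\le\#a<m_i$ before it is read, and the successor $z(a,v+1)$ is consistent. If $e$ has greater rank, the successor $z(e,1)$ is consistent.

At the end of $U_R$ we have $\#a=m_i$ for every $a$ of rank $i$, so no accepting state is consistent there. The initial states are consistent at the start, so $U_R$ is rejected. Also, $z(a,1)$ is consistent immediately after any occurrence of $a$, which proves (4).

**No other word is rejected.** Let $w$ be rejected. Then no run on $w$ reaches $\top$ or ends in an $x$-state. We prove the following by downward induction on $i$:

- $(\mathrm A_i)$ At the start of every $i$-segment of $w$, all $x(a,1)$ with $a$ of rank at most $i$ are active.
- $(\mathrm B_i)$ In every $i$-segment of $w$, the letters of rank $i$ spell $c_i$.

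Statement $(\mathrm A_R)$ holds by the choice of initial states.

Assume $(\mathrm A_i)$. Fix an $i$-segment and a letter $a$ of rank $i$. From the start of the segment, follow the run through $x(a,1),\dots,x(a,m_i),z(a,m_i)$. While in an $x$-state, this run can meet neither the end of $w$ nor a letter outside $\mathrm{Pre}(a)\cup\{a\}$. So the segment contains an $m_i$-th occurrence of $a$, and all earlier letters of the segment lie in $\mathrm{Pre}(a)\cup\{a\}$. After that occurrence the run is in $z(a,m_i)$, so all later letters of the segment lie in $\mathrm{Post}(a)$. Since this holds for every $a$ of rank $i$, we obtain $(\mathrm B_i)$.

The same argument shows that every occurrence of a rank-$i$ letter triggers (C1), and so activates all $x(e,1)$ of smaller rank. Every $(i-1)$-segment starts immediately after such an occurrence or at the start of an $i$-segment. This gives $(\mathrm A_{i-1})$.

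Finally, $(\mathrm B_0),\dots,(\mathrm B_R)$ imply by upward induction that every $i$-segment of $w$ is $U_i$. Thus $w=U_R$, which proves (2). Statement $(\mathrm A_0)$ is (3). ∎

## 4. Simulating an arbitrary NFA

Consider a scheme and an index $1\le h<R$ with $(\ell_0,m_0)=(\ell_{h+1},m_{h+1})=(1,1)$. Call $1,\dots,h$ the *address ranks* and $h+2,\dots,R$ the *time ranks*. Put

$$N=b_1\cdots b_h,\qquad T=b_{h+2}\cdots b_R.$$

Let $\sum'$ denote summation over all address and time ranks.

**Proposition 6.** *For every NFA $\mathcal A=(Q,\Sigma,\delta,I,F)$ with $|Q|\le N$, there is a ptNFA $\mathcal A'$ that is universal if and only if $\mathcal A$ accepts all words of length at most $T$. It has*

- *$2N+5+2\sum'(b_i-1)$ states,*
- *$|\Sigma|+3+\sum'\ell_i$ letters, and*
- *depth at most $6+4\sum' m_i$.*

*It can be constructed in time polynomial in the size of $\mathcal A$, in $N$, and in $\sum' b_i$.*

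*Proof.* Add isolated non-initial states to $\mathcal A$ so that $|Q|=N$.

**Step 1: the encoding.** Write $\bullet$ for the letter of rank $0$ and $\diamond$ for the letter of rank $h+1$. The word $U_h$ contains $N$ occurrences of $\bullet$. Call them *slots*, and identify them with the elements of $Q$.

The alphabet of $\mathcal A'$ is obtained from that of the clock by replacing $\bullet$ with two fresh letters $0,1$, and replacing $\diamond$ with the letters of $\Sigma$ and a fresh letter $\flat$. Let $\pi$ be the projection back to the alphabet of the clock. Ranks and the sets $\mathrm{Pre}$ and $\mathrm{Post}$ are pulled back along $\pi$. For a letter $e\notin\Sigma$ of rank greater than $h$, put $\delta(p,e)=\{p\}$.

Call $w$ *well formed* if $\pi(w)=U_R$. Such a word factors as

$$w=V_1e_1V_2\cdots e_{2T-1}V_{2T},$$

where each *block* $V_j$ projects to $U_h$ and each $e_j$ has rank greater than $h$. Exactly $T$ of the $e_j$ lie in $\Sigma\cup\{\flat\}$. Let $S_j\subseteq Q$ be the set of slots that carry $1$ in $V_j$. These $T$ letters and the sets $S_j$ can be chosen freely.

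We will make $\mathcal A'$ reject exactly the well-formed words satisfying

$$I\subseteq S_1,\qquad \delta(S_j,e_j)\subseteq S_{j+1}\quad(1\le j<2T),\qquad S_{2T}\cap F=\emptyset. \tag{1}$$

This suffices. If (1) holds, the $e_j$ that lie in $\Sigma$ form a word $u$ with $|u|\le T$ and $\delta(I,u)\subseteq S_{2T}$, so $\mathcal A$ rejects $u$. Conversely, given a rejected word of length at most $T$, pad it with $\flat$ and take $S_1=I$ and $S_{j+1}=\delta(S_j,e_j)$.

**Step 2: two addresses for each slot.** A slot $p$ is specified by digits $j_1,\dots,j_h$ with $0\le j_i<b_i$. They give the factorization of $U_h$ at that slot:

$$U_h=L_h\cdots L_1\ \bullet\ L'_1\cdots L'_h,$$

where

$$L_i=U_{i-1}c_i[1]\cdots U_{i-1}c_i[j_i],\qquad L'_i=c_i[j_i+1]U_{i-1}\cdots c_i[b_i-1]U_{i-1}.$$

If $L_i$ is empty, put $\alpha_i=\varepsilon$. Otherwise put $\alpha_i=a^v$, where $a$ is the last letter of $L_i$ and $v$ is its number of occurrences in $L_i$. Define $\beta_i$ in the same way from the first letter of $L'_i$. By the shape of $c_i$, for $v\geq1$,

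$$\alpha_i=a^v\ \Rightarrow\ L_i\in(\mathrm{Pre}(a)^*a)^v,\qquad \beta_i=a^v\ \Rightarrow\ L'_i\in(a\,\mathrm{Post}(a)^*)^v. \tag{2}$$

Let $D_i=\{\varepsilon\}\cup\{a^v: a\text{ has rank }i,\ 1\le v\le m_i\}$. Both $j_i\mapsto\alpha_i$ and $j_i\mapsto\beta_i$ are bijections onto $D_i$. Hence

$$\alpha(p)=\alpha_h\cdots\alpha_1\qquad\text{and}\qquad\beta(p)=\beta_1\cdots\beta_h$$

define bijections from $Q$ onto $P=D_h\cdots D_1$ and $P'=D_1\cdots D_h$, respectively. The set $P$ is closed under suffixes and $P'$ is closed under prefixes. This closure is what keeps the number of states linear.

**Step 3: the automaton.** Start with the clock, letting each letter $e$ act as $\pi(e)$. Add states $\mathsf{store}(\gamma)$ for $\gamma\in P'$ and $\mathsf{test}(\gamma)$ for $\gamma\in P$, with the following transitions.

**(M1)** On $1$, the state $x(\bullet,1)$ additionally goes to $\mathsf{store}(\varepsilon)$.

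**(M2)** If $\gamma$ ends in $a$, then $\mathsf{store}(\gamma)$ loops on $\mathrm{Post}(a)$. For any $\gamma$ and any address letter $e$ with $\gamma e\in P'$, the state $\mathsf{store}(\gamma)$ goes on $e$ to $\mathsf{store}(\gamma e)$.

**(M3)** On a letter $e$ of rank greater than $h$, the state $\mathsf{store}(\beta(p))$ goes to $z(\pi(e),1)$ and to every $\mathsf{test}(\alpha(q))$ with $q\in\delta(p,e)$.

**(M4)** The state $\mathsf{test}(a\gamma)$ loops on $\mathrm{Pre}(a)$ and goes on $a$ to $\mathsf{test}(\gamma)$. The state $\mathsf{test}(\varepsilon)$ goes on $1$ to $z(\bullet,1)$.

All missing transitions go to $\top$. The additional initial states are $\mathsf{test}(\alpha(q))$ for $q\in I$. The additional accepting states are $\mathsf{store}(\beta(p))$ for $p\in F$.

**Step 4: strictness and size.** Order the states as follows: the $x$-states, the store states by increasing length, the test states by decreasing length, the $z$-states, and $\top$. All non-loop transitions go forward.

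In (M2), if $\gamma$ ends in $a$ and $\gamma e\in P'$, then $e=a$ or $e$ has higher rank than $a$. Thus $e\notin\mathrm{Post}(a)$. The state $x(\bullet,1)$ has no loops, and the non-loop transitions in (M3) and (M4) do not use loop letters of their source. So no loop letter labels another outgoing transition.

The new incoming transitions also respect strictness:

- The states $\mathsf{store}(\varepsilon)$ and $\mathsf{test}(\varepsilon)$ have no loops.
- The state $\mathsf{store}(\gamma a)$ is entered from another state only by $a$.
- The state $\mathsf{test}(a\gamma)$ is entered from another state only by $a$ or by letters of higher rank.
- The state $z(a,1)$ is still entered from other states only by letters projecting to $a$.

Hence $\mathcal A'$ is strict, and it is a ptNFA by Lemma 4.

The counts of states and letters, and the construction time, follow from the definition. A simple path contains at most $2+\sum' m_i$ states of each of the types $x$ and $z$, at most $1+\sum'm_i$ states of each of the types store and test, and possibly $\top$. This gives the depth bound.

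**Step 5: correctness.** All clock transitions are retained, so Lemma 5(2) shows that every word that is not well formed is accepted.

Let $w$ be well formed. Runs that stay in the clock do not accept. By Lemma 5(4), neither do runs that enter a $z$-state through (M3) or (M4). It remains to follow the store and test states.

By Lemma 5(3), $x(\bullet,1)$ is active immediately before each slot. So (M1) starts a run in $\mathsf{store}(\varepsilon)$ after slot $p$ of block $V_j$ exactly when $p\in S_j$. By (2), this run reads $L'_1\cdots L'_h$ deterministically and ends the block in $\mathsf{store}(\beta(p))$. If $j=2T$, it accepts exactly when $p\in F$. If $j<2T$, its successors other than a $z$-state begin block $V_{j+1}$ in the states $\mathsf{test}(\alpha(q))$ with $q\in\delta(p,e_j)$.

Now consider a run that begins a block $V_j$ in $\mathsf{test}(\alpha(q))$. By (2), it reads $L_h\cdots L_1$ deterministically and reaches $\mathsf{test}(\varepsilon)$ immediately before slot $q$. If $q\notin S_j$, it goes to $\top$ and accepts. If $q\in S_j$, it goes to $z(\bullet,1)$ and does not accept.

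The test states active at the start of $V_1$ are those for $q\in I$. Hence $w$ has an accepting run exactly when one of the conditions in (1) fails. ∎

### Proof of Theorem 2

We may assume $n\ge2$. Use two address ranks with $(\ell_i,m_i)=(1,\lceil\sqrt n\rceil-1)$ and $n$ time ranks with $(\ell_i,m_i)=(1,1)$. Then $N=\lceil\sqrt n\rceil^2$ and $T=2^n$.

By the subset construction, a non-universal $n$-state NFA rejects a word shorter than $2^n$. So Proposition 6 preserves universality. It gives $4n+O(\sqrt n)$ states and $|\Sigma|+n+5$ letters. Each state is described by a constant number of integers of size $O(n)$, and the transitions are given by simple arithmetic on them. The construction therefore needs only logarithmic space.

Non-universality can be decided in nondeterministic space $O(n)$ by guessing a word and maintaining the active set. By the Immerman–Szelepcsényi theorem [1], so can universality.

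For the lower bound, the nondeterministic space hierarchy theorem gives a language $L\in\mathrm{NSPACE}(m)$ that is not accepted in nondeterministic space $o(m)$. Its complement is also in $\mathrm{NSPACE}(m)$. Apply Fact B to the complement, and then apply our reduction. In logarithmic space, this maps an input $x$ of length $m$ to a ptNFA with $O(m)$ states, and with no more letters than states, that is universal exactly when $x\in L$. A nondeterministic algorithm for universality using space $o(n)$ would therefore accept $L$ in space $o(m)$, a contradiction. ∎

### Prescribed depth and alphabet size

**Proposition 7.** *Let $\mathcal A$ be a binary NFA with $n\ge2$ states. Let $d,k\ge14$ satisfy $\binom{d+k}{k}\ge n^{112}$. In time polynomial in $n+d+k$, one can construct a number $T\ge\binom{d+k}{k}^{1/112}$ and a ptNFA that is universal if and only if $\mathcal A$ accepts all words of length at most $T$. The ptNFA has depth at most $d$, at most $k$ letters, and at most $4n+\max(d,k)$ states.*

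*Proof.* Put

$$\mu=\min(d,k),\quad M=\max(d,k),\quad r=\lfloor\mu/14\rfloor,\quad g=\lfloor M/\mu\rfloor,\quad b=g+1,\quad T=b^r.$$

Then $14r\le\mu\le28r$ and $14rg\le M$. Since $b\ge2$,

$$\binom{d+k}{k}\le\big(\mathrm e\,(1+M/\mu)\big)^\mu\le\big(\mathrm e\,(b+1)\big)^\mu\le b^{4\mu}\le T^{112}.$$

In particular $n\le b^r$.

Take $r$ time ranks of radix $b$. Let $h\le r$ be least with $b^h\ge n$. Take $h-1$ address ranks of radix $b$, and one of radix $\lceil n/b^{h-1}\rceil\in[2,b]$. Then $n\le N<2n$. Proposition 6 gives at most $4n+5+4rg\le4n+M$ states.

It remains to realize each radix $b_i$ by a pair $(\ell_i,m_i)$.

- If $d\ge k$, use $(1,b_i-1)$. There are at most $5+2r\le k$ letters, and the depth is at most $6+8rg\le d$.
- If $d<k$, use $(b_i-1,1)$. There are at most $5+2rg\le k$ letters, and the depth is at most $6+8r\le d$. ∎

## 5. Proof of Theorem 1

The next bound is essentially that of [3]. We give a short proof of the form we need.

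**Lemma 8.** *In a complete rpoNFA of depth at most $d$ over $k$ letters, every reachable set $\delta(I,w)$ is reached by a word shorter than $\binom{d+k}{k}$.*

*Proof.* Call a position of a word *moving* if some run takes a non-loop transition there. Deleting all other positions does not change the set reached. Let $f(d,k)$ be the supremum of the number of moving positions, over complete rpoNFAs of depth at most $d$ and words with at most $k$ distinct letters. Clearly $f(0,k)=f(d,0)=0$.

Write a nonempty word as $w=w'aw''$, where $w'a$ is the shortest prefix containing every letter of $w$. Then $w'$ has at most $k-1$ distinct letters. A run that has not moved during $w'a$ is in a state that loops on all letters of $w$, so it never moves. Every other run is by then in a state from which the depth is at most $d-1$. Thus

$$f(d,k)\le f(d,k-1)+1+f(d-1,k).$$

Pascal's identity gives $f(d,k)\le\binom{d+k}{k}-1$. ∎

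Let $\mathcal N=\bigcup_j\mathrm{NTISP}(B(n^j),n^j)$. Iterating (G) gives, for all large $y$ and all $i\ge0$,

$$B\big(y^{\kappa^{i+1}}\big)\ge\big(yB(y)\big)^{2^i}. \tag{3}$$

**Membership.** The structural restrictions on the input can be checked in polynomial time; for confluence, see [5].

Given one rpoNFA, or the disjoint union of two, complete it with a rejecting sink. This increases the depth by at most one. By Lemma 8, if there is a counterexample to universality, inclusion or equivalence, then there is one shorter than $(k(n)+1)B(n)$.

Guess this word letter by letter, keeping only the active set and a binary counter. On inputs of length $m$, this takes polynomial space and time $m^{O(1)}B(m)$. By (3), that time is at most $B(m^j)$ for some fixed $j$ and all large $m$. So all the problems are in $\mathrm{co}\mathcal N$.

**Hardness.** It suffices to treat universality of ptNFAs. Every ptNFA is an rpoNFA, and universality reduces to inclusion and equivalence by comparison with the one-state universal automaton.

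We may *pad* a ptNFA by adding unreachable states that loop on every letter. The result is a ptNFA with the same language, depth and alphabet. Since $d$ and $k$ are nondecreasing, there are two cases.

*Case 1: both $d$ and $k$ tend to infinity.* Let $L\in\mathcal N$. Convert a machine for $L$ to one tape. Since it uses polynomial space, this multiplies its running time by a polynomial. By Fact B there is a constant $j$ such that, for every sufficiently long $x$ and $y=|x|^j$, we can construct a binary NFA $\mathcal A_x$ with at most $y$ states and the following properties:

- If $x\notin L$, then $\mathcal A_x$ is universal.
- If $x\in L$, then $\mathcal A_x$ rejects a word of length at most $yB(y)$.

Let $y'=y^{\kappa^8}$. By (3), $B(y')\ge(yB(y))^{128}$. For long $x$ we also have $d(y'),k(y')\ge14$. So Proposition 7 applies with parameters $d(y')$ and $k(y')$, and gives $T\ge yB(y)$. The resulting ptNFA is universal exactly when $x\notin L$.

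Pad it to at least $y'$ states. By monotonicity it is then an instance of $\mathrm{Univ}[d,k]$. The reduction takes polynomial time, and the finitely many short inputs are handled by a table.

*Case 2: one of $d,k$ is bounded by a constant $K$.* Then $B(n)\le(\max(d(n),k(n))+1)^K$. Together with $B(n^\kappa)\ge n$, this shows that $\mathcal N=\mathrm{NP}$ and that the other function is $n^{\Omega(1)}$. The restriction imposed by that other function can therefore be met by polynomial padding. It remains to prove coNP-hardness for two letters, and for depth two.

For two letters this is [5, Theorem 3.2].

For depth two, take a CNF formula and let the alphabet $\Gamma$ consist of all literals over its variables. Form the disjoint union of the following DFAs:

- for each literal $l$, the three-state DFA for $\Gamma^*l\,\Gamma^*\bar l\,\Gamma^*$;
- for each clause, the two-state DFA for the words containing no literal of that clause.

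Each of these is a ptNFA of depth at most two, and hence so is their union. A word is rejected exactly when its set of letters is consistent and meets every clause. So the union is universal exactly when the formula is unsatisfiable. ∎

## 6. Proof of Theorem 3

**Lower bounds.** The bound on $\lambda(n)$ is trivial for $n\le2$. For $n\ge3$, apply Lemma 5 to a scheme with $\lfloor(n-1)/2\rfloor$ ranks of radix $2$. The clock has at most $n$ states, and its only rejected word has length $2^{\lfloor(n-1)/2\rfloor}-1$.

For $\lambda(n,k)$, use $k$ ranks with $\ell_i=1$ and $m_i=\lfloor(n-1)/(2k)\rfloor$. The clock has $k$ letters and at most $n$ states. Its only rejected word has length $\lceil n/(2k)\rceil^k-1$.

**Upper bound on $\lambda(n,k)$.** For $n>2k$, Lemma 8 gives

$$\lambda(n,k)\le\binom{n+k}{k}\le\left(\frac{\mathrm e\,(n+k)}k\right)^k\le\left(\frac{5n}k\right)^k.$$

**Upper bound on $\lambda(n)$.** We cut the automaton in the middle, run the first half forwards, and run the second half backwards.

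Let $w=w_1\cdots w_L$ be a shortest word rejected by an $n$-state ptNFA. Order the states topologically. Let $Q_1$ consist of the first $\lfloor(n-1)/2\rfloor$ states and $Q_2$ of the rest. No transition leads from $Q_2$ to $Q_1$. For $0\le i\le L$, put

$$X_i=\delta(I,w_1\cdots w_i)\cap Q_1,\qquad Y_i=\{q\in Q_2:\delta(q,w_{i+1}\cdots w_L)\cap F\ne\emptyset\}.$$

For $X\subseteq Q_1$ and $Y\subseteq Q_2$, write

$$X\cdot u=\delta(X,u)\cap Q_1,\qquad u\cdot Y=\{q\in Q_2:\delta(q,u)\cap Y\ne\emptyset\}.$$

These are a right action and a left action of $\Sigma^*$. They satisfy $X_i=X_{i-1}\cdot w_i$ and $Y_{i-1}=w_i\cdot Y_i$.

*Claim 1. At every position $i\geq1$, either $X_{i-1}\ne X_i$ or $Y_{i-1}\ne Y_i$.*

An accepting run starts in $Q_2$, or ends in $Q_1$, or crosses from $Q_1$ to $Q_2$. So rejection of $w$ is equivalent to

$$I\cap Y_0=\emptyset,\qquad X_L\cap F=\emptyset,\qquad\delta(X_{i-1},w_i)\cap Y_i=\emptyset\quad(1\le i\le L). \tag{4}$$

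Suppose $X_{i-1}=X_i$ and $Y_{i-1}=Y_i$, and delete $w_i$. By the recurrences, the two sequences for the new word are the old sequences with one repeated entry removed. Its conditions (4) are therefore among those for $w$. So the shorter word is rejected, a contradiction.

*Claim 2. Neither sequence returns to a value that it has left.*

Let $i<l<j$, and put $u=w_{i+1}\cdots w_l$ and $v=w_{l+1}\cdots w_j$. The words $(uv)^n$, $(uv)^nu$ and $v(uv)^n$ have the same subsequences of length at most $n$, namely all such words over the letters of $uv$. By Fact A, they induce the same relation on states.

If $X_i=X_j$, then

$$X_l=X_i\cdot(uv)^nu=X_i\cdot(uv)^n=X_i.$$

If $Y_i=Y_j$, then

$$Y_l=v(uv)^n\cdot Y_j=(uv)^n\cdot Y_j=Y_j.$$

This proves the claim.

By Claim 2, the sequence $(X_i)$ changes at most $2^{|Q_1|}-1$ times. The last state in the topological order loops on every letter, by completeness, so it lies in all the $Y_i$ or in none. Hence $(Y_i)$ changes at most $2^{|Q_2|-1}-1$ times. Claim 1 now gives

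$$L\le2^{\lfloor(n-1)/2\rfloor}+2^{\lceil(n-1)/2\rceil}-2.\qquad∎$$
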